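\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Non-orientable surfaces that carry no regular hypermap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that infinitely many non-orientable surfaces carry no regular hypermap, and that the number of such surfaces of genus at most $X$ has order of magnitude $X/\sqrt{\log\log X}$. We also determine those whose Euler characteristic is the negative of a prime.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group generated by three involutions $a,b,c$. The quadruple $\HH=(G;a,b,c)$ is called a \emph{regular hypermap}, and the triple $(k,l,m)$ of the orders of $bc$, $ca$ and $ab$ is its \emph{type}. Take one triangle for each $g\in G$, label its sides by $a,b,c$, and glue it along these sides to the triangles of $ga$, $gb$ and $gc$. The result is a closed surface, which is said to \emph{carry} $\HH$. Its Euler characteristic is $-n$, where
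\begin{equation}\label{euler}
n=\frac{|G|}{2}-\frac{|G|}{2k}-\frac{|G|}{2l}-\frac{|G|}{2m}.
\end{equation}
The surface is orientable if and only if some homomorphism $G\to\{\pm1\}$ sends each of $a,b,c$ to $-1$. Otherwise it is the non-orientable surface of genus $n+2$, and $\HH$ is called \emph{non-orientable}. Permuting $a,b,c$ does not change the surface. If one entry of the type is $2$, then $\HH$ is a \emph{regular map}.

Every orientable closed surface carries a regular map, but this fails for non-orientable ones. We call a positive integer $n$ a \emph{gap} if the non-orientable surface of Euler characteristic $-n$ carries no regular hypermap. The Genus Question of Wilson and Breda d'Azevedo \cite{WB} asks which integers are gaps. They answered it for $n\le 50$, where the gaps are $1,16,22,25,37$ and $46$.

More is known for maps than for hypermaps. Conder and Everitt \cite{CE} constructed regular maps for at least three quarters of all non-orientable genera. Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n} \cite{BNS} classified the regular maps with $n$ an odd prime, and deduced that infinitely many surfaces carry no regular map. Their work has been extended to odd prime powers and to products of two primes (see \cite{CGS,CPS,LT}). For hypermaps, Izquierdo, Jones and Reyes-Carocca \cite{IJR} treated the case where $n$ is a prime dividing $|G|$. Li and Liu \cite{LL1,LL2} described, in the language of arc-transitive maps, the triples $a,b,c$ for which $n$ is prime to $|G|$. To our knowledge, it has remained open whether there are infinitely many gaps. We show that there are, and we find the order of magnitude of their number. For a prime $q$, let
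$$
A_q=\frac{q(q^2-2q-1)}{2}\quad\mbox{and}\quad B_q=\frac{q^2-1}{2}.
$$

\begin{theorem}\label{main}
Let $E(X)$ be the number of gaps $n\le X$.
\begin{enumerate}
\item[$(1)$] There are constants $C_1,C_2>0$ such that, for all large $X$,
$$
\frac{C_1X}{\sqrt{\log\log X}}\le E(X)\le \frac{C_2X}{\sqrt{\log\log X}}.
$$
\item[$(2)$] A prime $p>13$ is a gap if and only if $p\equiv1\pmod{12}$ and $p$ is not of the form $A_qw-B_q$, where $q\ge7$ is a prime with $q\equiv3\pmod4$ and $w$ is a positive integer prime to $q(q^2-1)$.
\item[$(3)$] Among the primes $p\equiv1\pmod{12}$, the gaps have lower density greater than $59/60$. They include all such primes with $13<p<2713$, but not $2713$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

We write $D_s$ for the dihedral group of order $2s$, and regard $\ZZ_2^2$ as dihedral. For a finite group $G$, we denote by $O(G)$ its largest normal subgroup of odd order, and by $|G|_r$ the order of its Sylow $r$-subgroups. The group $O(G)$ is solvable by the Feit--Thompson theorem.

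If $n\ge1$ in \eqref{euler}, then $1/k+1/l+1/m<1$, and so this sum is at most $41/42$. Hence
\begin{equation}\label{hurwitz}
|G|\le 84n\quad\mbox{and}\quad \frac1k+\frac1l\le\frac56 .
\end{equation}

\begin{prop}{\rm\cite{GW}}\label{GW}
If $G$ has dihedral Sylow $2$-subgroups, then $G/O(G)$ is a dihedral $2$-group, or the alternating group of degree $7$, or a subgroup of ${\rm P\Gamma L}(2,q)$ containing $\PSL(2,q)$ for an odd prime power $q$.
\end{prop}

\begin{prop}{\rm\cite{BNS}}\label{BNS}
For a prime $p>13$, the surface of Euler characteristic $-p$ carries a regular map if and only if $p\not\equiv1\pmod{12}$.
\end{prop}

\begin{prop}{\rm\cite[Theorem~9]{IJR}}\label{IJR}
If $(G;a,b,c)$ is a regular hypermap of Euler characteristic $-p$, where $p\ge7$ is a prime dividing $|G|$, then $p=7$ or $13$.
\end{prop}

We recall some standard facts on $\PGL(2,q)$ for a prime $q\ge5$. Its element orders are $q$ and the divisors of $q\pm1$, while those of $\PSL(2,q)$ are $q$ and the divisors of $(q\pm1)/2$. Any two distinct Sylow $q$-subgroups generate $\PSL(2,q)$. An involution inverting an element of order $q$ is conjugate to $z\mapsto -z$, so it lies in $\PSL(2,q)$ if and only if $q\equiv1\pmod4$. Finally, the invariant $\theta={\rm tr}^2/\det$ vanishes exactly on the involutions, and two elements with the same value $\theta\ne4$ have the same order.

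As usual, $\varphi$ is Euler's function and $\tau(g)$ is the number of divisors of $g$. A positive integer is \emph{powerful} if it is divisible by the square of each of its prime divisors. The sum of $t^{-2/3}$ over the powerful integers $t$ converges. By Mertens' theorem for arithmetic progressions,
\begin{equation}\label{mertens}
\prod_{r\le Z,\ r\equiv3\ ({\rm mod}\ 4)}\Big(1-\frac1r\Big)\asymp\frac1{\sqrt{\log Z}},
\end{equation}
where $r$ runs over primes. The next statement is a special case of the fundamental lemma of the sieve.

\begin{prop}{\rm\cite[Theorem~2.5]{HR}}\label{sieve}
Let $Q\le X^{3/4}$ be a positive integer, and let $\mathcal P$ be a set of primes $r\le(\log X)^6$ not dividing $Q$. The number of $n\le X$ which lie in a given residue class modulo $Q$ and have no prime factor in $\mathcal P$ is
$$
(1+o(1))\,\frac XQ\prod_{r\in\mathcal P}\Big(1-\frac1r\Big)
$$
as $X\to\infty$, uniformly in $Q$, $\mathcal P$ and the class.
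\end{prop}

\begin{prop}{\rm\cite[Theorem~01]{HT}}\label{mean}
If $h$ is a multiplicative function with $0\le h\le1$, then
$$
\sum_{N\le X}h(N)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{h(p)}p\Big),
$$
with an absolute implied constant.
\end{prop}

We will need a crude but uniform version of a theorem of Erd\H{o}s \cite{E} on divisors in residue classes.

\begin{lemma}\label{divisors}
Let $Q,X\ge3$. The number of $N\le X$ having no divisor in a given reduced residue class modulo $Q$ is $O(Q^3X/\sqrt{\log X})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\chi_0$ be the principal character modulo $Q$. For a character $\chi\ne\chi_0$, put
$$
h_\chi(N)=\Big|\sum_{d\mid N}\chi(d)\Big|^2\Big/\Big(\sum_{d\mid N}\chi_0(d)\Big)^2.
$$
This function is multiplicative and $0\le h_\chi\le1$. If $N$ has no divisor in the given class, then orthogonality gives $\sum_{\chi\ne\chi_0}h_\chi(N)^{1/2}\ge1$. Hence $\sum_{\chi\ne\chi_0}h_\chi(N)\ge1/Q$ by the Cauchy--Schwarz inequality.

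For $p\nmid Q$ we have $h_\chi(p)=(1+{\rm Re}\,\chi(p))/2$. Since $|L(\sigma,\chi)|\ll\log Q$ for $\sigma>1$,
$$
{\rm Re}\sum_{p\le X}\frac{\chi(p)}p=\log\Big|L\Big(1+\frac1{\log X},\chi\Big)\Big|+O(1)\le\log\log Q+O(1).
$$
Also $\sum_{p\mid Q}1/p\le\log\log Q+O(1)$. Thus
$$
\sum_{p\le X}\frac{h_\chi(p)}p\le\frac12\log\log X+\log\log Q+O(1),
$$
and Proposition~\ref{mean} gives $\sum_{N\le X}h_\chi(N)\ll X\log Q/\sqrt{\log X}$. The lemma follows on summing over $\chi$ and multiplying by $Q$.
\end{proof}

\section{The reduced order}

Throughout this section, $\HH=(G;a,b,c)$ is a regular hypermap of type $(k,l,m)$ for which $n$ is positive and odd. In particular $\HH$ is non-orientable. We set $O=O(G)$ and $\bar G=G/O$. We denote by $\eps_a$ the homomorphism $G\to\{\pm1\}$ sending $a$ to $1$ and $b,c$ to $-1$, if it exists, and define $\eps_b$ and $\eps_c$ in the same way.

The use of Sylow subgroups and Proposition~\ref{GW} follows the work on maps in \cite{BNS,CGS,CPS}. In particular, our first lemma is the hypermap form of \cite[Lemma~3.2]{CPS}.

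\begin{lemma}\label{sylow}
If a prime $r$ does not divide $n$, then one of $\langle b,c\rangle$, $\langle c,a\rangle$, $\langle a,b\rangle$ contains a Sylow $r$-subgroup of $G$. This Sylow subgroup is cyclic if $r$ is odd, and dihedral of order at least $4$ if $r=2$.
\end{lemma}

\begin{proof}
If $|G|\equiv2\pmod4$, then $a,b,c$ are odd permutations in the regular representation of $G$, and $\HH$ is orientable. So $4$ divides $|G|$, and every prime divisor $r$ of $|G|$ divides $|G|/2$. The other three terms in \eqref{euler} are the indices of the three dihedral subgroups. If $r\nmid n$, one of them is therefore prime to $r$.
\end{proof}

We say that a prime $r$ is \emph{split} if $r$ divides $|O|$ and the Sylow $r$-subgroups of $G$ are cyclic.

\begin{lemma}\label{split}
A split prime $r$ divides exactly one of $k,l,m$, and this entry is divisible by $|G|_r$. If the entry is $k$, $l$ or $m$, then $\eps_a$, $\eps_b$ or $\eps_c$ exists, respectively. Moreover, $r$ divides neither $n$ nor the order of a non-abelian composition factor of $G$.
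\end{lemma}

\begin{proof}
Let $R$ be a Sylow $r$-subgroup of $G$. As $O$ is solvable and $R$ is cyclic, $G$ has a chief factor $U/K$ of order $r$. Its automorphism group is cyclic and $G$ is generated by involutions, so $C=C_G(U/K)$ has index at most $2$ in $G$. In particular $R\le C$.

An element of $N_C(R)$ induces on $R$ an automorphism of order prime to $r$ which is trivial on $(R\cap U)/(R\cap K)\cong U/K$. Such an automorphism of a cyclic $r$-group is trivial. By Burnside's transfer theorem, $C$ has a normal $r$-complement $L$, and $L$ is normal in $G$. The group $G/L$ is generated by involutions and has the cyclic subgroup $C/L\cong R$ of index at most $2$. Hence $G/L\cong D_{|R|}$.

Each of $a,b,c$ maps to a reflection or to the identity in $G/L$. At least two of them map to reflections, since they generate $G$. Not all three do, since $\HH$ is non-orientable. Say $c\in L$. Then $C$ is the kernel of $\eps_c$, and the image of $ab$ generates $C/L$, so $|R|$ divides $m$. The squares of $bc$ and $ca$ lie in $L$, so $r\nmid kl$. It follows that $|G|/2m$ is the only term on the right of \eqref{euler} not divisible by $r$, whence $r\nmid n$. Finally, every non-abelian composition factor of $G$ is a section of $L$.
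\end{proof}

Let $u$, $v$ and $w$ be the products of the numbers $|G|_r$ over the split primes $r$ dividing $k$, $l$ and $m$, respectively. By Lemma~\ref{split} we can write
\begin{equation}\label{reduced}
|G|=g\,uvw,\qquad (k,l,m)=(k_0u,\ l_0v,\ m_0w),
\end{equation}
where $uvw$ is prime to $gn$, and each of $2k_0,2l_0,2m_0$ divides $g$. We call $g$ the \emph{reduced order} of $\HH$.

We say that $\HH$ is of the \emph{first kind} if at least two of $\eps_a,\eps_b,\eps_c$ exist, and of the \emph{second kind} otherwise. For the second kind we always label the generators so that neither $\eps_a$ nor $\eps_b$ exists. Then $u=v=1$.

\begin{lemma}\label{first}
If $\HH$ is of the first kind and $n\equiv1\pmod4$, then there is a prime $r\equiv3\pmod4$ such that $r\mid n$ and $r^2\mid g$.
\end{lemma}

\begin{proof}
There is an epimorphism $G\to\ZZ_2^2$ taking $a,b,c$ to the three involutions. Its restriction to a Sylow $2$-subgroup $P$ has kernel $\Phi(P)$, because $P$ is dihedral. Since $P$ contains conjugates of $a,b,c$, each non-trivial coset of $\Phi(P)$ contains an involution. This is false in a dihedral $2$-group of order at least $8$. Thus $|P|=4$ and $|G|=4h$, where $h=|O|$. Also $(k,l,m)=(2k',2l',2m')$ for some divisors $k',l',m'$ of $h$.

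Odd integers satisfy $k'+l'+m'\equiv k'l'm'+2\pmod4$. So \eqref{euler} gives
$$
n\equiv 2h-h(k'+l'+m')\equiv-hk'l'm'\pmod4 .
$$
By Lemma~\ref{split}, each split prime occurs in $hk'l'm'$ to an even power. As $n\equiv1\pmod4$, some prime $r\equiv3\pmod4$ divides $h$ and is not split. The Sylow $r$-subgroups of $G$ are then not cyclic. Hence $r^2\mid g$, and $r\mid n$ by Lemma~\ref{sylow}.
\end{proof}

The next lemma says that reduced orders are sparse. It will allow us to count the values of $n$ without classifying the hypermaps.

\begin{lemma}\label{sparse}
Let $\mathcal G$ be the set of reduced orders of all regular hypermaps with $n$ positive and odd. Then
$$
\sum_{g\in\mathcal G}\tau(g)^3g^{-3/4}<\infty.
$$
\end{lemma}

\begin{proof}
We apply Proposition~\ref{GW}. If $G$ is solvable, then $3$ is the only odd prime that can divide $|\bar G|$, and we put $f=\gcd(3,g)$. Otherwise the socle $T$ of $\bar G$ is simple, and we put $f=|T|$. In this case $f\mid g$ by Lemma~\ref{split}, and $\bar G/T$ is a $2$-group, being abelian and generated by involutions. So $f$ is $1$, $3$, $2520$ or $q(q^2-1)/2$ for an odd prime power $q$.

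An odd prime dividing $g$ but not $f$ divides $|O|$ and is not split, so its square divides $g$. Also $4\mid g$. Therefore $g=fdt$, where $d\mid f$ and $t$ is powerful. This gives
$$
\sum_{g\in\mathcal G}g^{-2/3}\le\sum_f\tau(f)f^{-2/3}\sum_t t^{-2/3}<\infty,
$$
and it remains to note that $\tau(g)^3\ll g^{1/12}$.
\end{proof}

The groups in the following lemma occur in the classification of Li and Liu \cite{LL1,LL2}. We give a direct proof of the part that we need.

\begin{lemma}\label{coprime}
Suppose that $n\equiv1\pmod{12}$ and $\gcd(n,|G|)=1$. Then $g=q(q^2-1)$ and $n=A_qw-B_q$, where $q\ge7$ is a prime with $q\equiv3\pmod4$ and $w$ is prime to $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{first}, $\HH$ is of the second kind. By Lemma~\ref{sylow}, all Sylow subgroups of odd order are cyclic, so all prime divisors of $|O|$ are split. As $u=v=1$, the images of $bc$ and $ca$ in $\bar G$ have orders $k$ and $l$. The alternating group of degree $7$ has a non-cyclic Sylow subgroup of odd order, and so does $\PSL(2,q)$ when $q$ is odd and not a prime. The group $\PSL(2,3)$ is not generated by involutions. Proposition~\ref{GW} therefore leaves three cases.
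\medskip

\noindent{\it Case 1.} Let $\bar G$ be a dihedral $2$-group. If $|\bar G|=4$, then $k,l\le2$. If $|\bar G|\ge8$, then at least two of the generators lie outside the cyclic subgroup of index $2$, and not all three do. This subgroup is thus the kernel of $\eps_c$, so the image of $c$ is central, and again $k,l\le2$. This contradicts \eqref{hurwitz}.
\medskip

\noindent{\it Case 2.} Let $\bar G=S_4$. Passing to the quotient $S_3$, we see in the same way that $a$ and $b$ map to transpositions whose product has order $3$, and that $c$ maps to a double transposition. So $k,l\in\{2,4\}$ and $m$ is an odd multiple of $3$. By Lemma~\ref{sylow}, $|G|=8m$. Now $n=4m-4m/k-4m/l-4\equiv2\pmod3$, a contradiction.
\medskip

\noindent{\it Case 3.} Let $\bar G=\PSL(2,q)$ or $\PGL(2,q)$ for a prime $q\ge5$. By Lemma~\ref{split}, $g=|\bar G|$ and $w=|O|$, and the images of $bc,ca,ab$ have orders $k,l,m_0$. Choose $\delta=\pm1$ with $q\equiv\delta\pmod4$. By Lemma~\ref{sylow}, each prime power dividing $g$ divides one of $2k,2l,2m_0$. Apply this to $q$, to an odd prime divisor of $q+\delta$, and to $|\bar G|_2$. We find that one of $k,l,m_0$ is $q$, a second divides $q+\delta$, and the third divides $q-\delta$. Applying it to the remaining primes, we obtain
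$$
\{k,l,m_0\}=\{q,(q+\delta)/2,(q-\delta)/2\}
$$
if $\bar G=\PSL(2,q)$. If $\bar G=\PGL(2,q)$, then the third number is $q-\delta$, and the second is $q+\delta$ or $(q+\delta)/2$. Since $bc\cdot ca\cdot ab=1$, an even number of these products map outside $\PSL(2,q)$. So the second number is $q+\delta$, and $\{k,l,m_0\}=\{q,q-1,q+1\}$.

Consider the two generators whose product has order $q$ in $\bar G$. Suppose that $q=4j+1$. Then both map into $\PSL(2,q)$, so $\eps_c$ does not exist and $w=1$. According as $\bar G$ is $\PSL(2,q)$ or $\PGL(2,q)$, equation \eqref{euler} gives
$$
n=\frac{q^3-5q^2-q+1}4=16j^3-8j^2-8j-1
$$
or
$$
n=\frac{q^3-3q^2-q+1}2=32j^3-8j-1.
$$
Both contradict $n\equiv1\pmod4$. Hence $q\equiv3\pmod4$. The two generators then map outside $\PSL(2,q)$, so $\bar G=\PGL(2,q)$. The third maps inside, as $\HH$ is non-orientable, and by our labelling it is $c$. Thus $m=qw$ and $\{k,l\}=\{q-1,q+1\}$, and \eqref{euler} becomes $n=A_qw-B_q$.
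\end{proof}

\section{Proof of Theorem~\ref{main}}

We first construct two families of hypermaps. We then deal with primes in Lemmas~\ref{primes} and \ref{density}, and prove the two bounds of part (1) in Lemmas~\ref{upper} and \ref{lower}. For $e=1$, the first family consists of maps with group $D_s\times D_t$, as in \cite{BNS}. The groups of the second family appear in \cite{LL2}.

\begin{lemma}\label{lattice}
Let $e,s,t$ be positive integers such that $3\nmid e$, $s\equiv3\pmod6$ and $t$ is odd. Then there is a non-orientable regular hypermap of type $(2t,2e,2s)$ with
$$
n=e\big((2e-1)st-e(s+t)\big).
$$
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity, and let $\Lambda$ be the additive group of $\ZZ[\omega]/e\ZZ[\omega]$. Let $D_s=\langle x_1,x_2\rangle$ and $D_t=\langle y_1,y_2\rangle$, where the $x_i$ and $y_i$ are involutions. Since $3\mid s$, the rules
$$
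x_1\colon z\mapsto\bar z,\qquad x_2\colon z\mapsto\omega\bar z,\qquad y_1,y_2\colon z\mapsto-z
$$
define an action of $D_s\times D_t$ on $\Lambda$. Let $G=\Lambda\rtimes(D_s\times D_t)$, a group of order $4e^2st$. With $\lambda=1-\omega$, define the involutions
$$
a=(0,x_1),\qquad b=(0,x_2y_2),\qquad c=(\lambda,y_1).
$$
Then $ab$ has order $2s$, and
$$
(cb)^2=(\lambda+\omega\bar\lambda,(y_1y_2)^2)=(0,(y_1y_2)^2),\qquad
(ca)^2=(\lambda-\bar\lambda,1)=(\omega^2-\omega,1).
$$
The element $\omega^2-\omega$ is a unit modulo $e$, since its square is $-3$. So $cb$ has order $2t$, $ca$ has order $2e$, and the conjugates of $(ca)^2$ under $D_s$ generate $\Lambda$.

As $(ab)^s=y_2$, the group $\langle a,b,c\rangle$ contains $y_2$ and $D_s$, hence $\Lambda$, and hence $y_1$. So it equals $G$. A homomorphism sending $a,b,c$ to $-1$ would be trivial on $y_2$, on its conjugate $y_1$, and on $\Lambda$. It would then be trivial on $c$, which is absurd. Thus the hypermap is non-orientable, and \eqref{euler} gives the value of $n$.
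\end{proof}

\begin{lemma}\label{pgl}
Let $q\ge7$ be a prime with $q\equiv3\pmod4$, and let $w\ge1$ be prime to $q(q^2-1)$. Then $A_qw-B_q$ is not a gap.
\end{lemma}

\begin{proof}
Let $\theta_1$ and $\theta_2$ be the values of $\theta$ on elements of $\PGL(2,q)$ of orders $q-1$ and $q+1$. These elements are not involutions and lie outside $\PSL(2,q)$, so $\theta_1,\theta_2$ are distinct non-squares. Write $\theta_2=\rho^2\theta_1$, where $\rho\ne\pm1$. Put $\alpha=1/(2+2\rho)$ and $\Delta=-4\alpha^2/\theta_1$, and consider the involutions
$$
a_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
b_0=\begin{pmatrix}-1&1\\0&1\end{pmatrix},\qquad
c_0=\begin{pmatrix}\alpha&-\alpha^2-\Delta\\1&-\alpha\end{pmatrix}
$$
of $\PGL(2,q)$. Then $\theta(a_0c_0)=-4\alpha^2/\Delta=\theta_1$ and $\theta(b_0c_0)=-(1-2\alpha)^2/\Delta=\theta_2$. The product $a_0b_0$ has order $q$ and fixes $\infty$, while $c_0$ moves $\infty$. Since $a_0\notin\PSL(2,q)$, the three involutions generate $\PGL(2,q)$. Note that $b_0\notin\PSL(2,q)$, and that $c_0\in\PSL(2,q)$ because its determinant $\Delta$ is a square.

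Let $D_w$ be generated by the involutions $x_1,x_2$, and let $G\le\PGL(2,q)\times D_w$ be generated by $a=(a_0,x_1)$, $b=(b_0,x_2)$ and $c=(c_0,1)$. In every element of $G$, the first coordinate lies in $\PSL(2,q)$ if and only if the second is a rotation. Also $(ab)^q$ generates $1\times\ZZ_w$. Hence $|G|=wq(q^2-1)$, and the type is $(q+1,q-1,qw)$. By \eqref{euler}, $n=A_qw-B_q$. This number is odd, so the hypermap is non-orientable.
\end{proof}

\begin{lemma}\label{primes}
Part $(2)$ of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
By Proposition~\ref{BNS} we may assume that $p\equiv1\pmod{12}$. If $p$ has the stated form, it is not a gap by Lemma~\ref{pgl}. Conversely, let $(G;a,b,c)$ have Euler characteristic $-p$. Then $p\nmid|G|$ by Proposition~\ref{IJR}, so $p$ has the stated form by Lemma~\ref{coprime}.
\end{proof}

For the rest of the paper, $q$ runs over the primes $q\ge7$ with $q\equiv3\pmod4$.

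\begin{lemma}\label{sum}
Each $A_q$ is prime to $12$, and $\sum_q1/\varphi(A_q)<1/60$.
\end{lemma}

\begin{proof}
The integer $A_q/q=((q-1)^2-2)/2$ is odd, and $2$ is a square modulo each of its prime divisors. So every prime divisor $r$ of $A_q$ is at least $7$, and satisfies $r-1\ge r^{0.9}$. Hence $\varphi(A_q)\ge A_q^{0.9}$. We have $A_7=119$, $A_{11}=539$, and $A_q\ge2q^3/5$ for $q\ge19$. The sum is therefore at most
$$
\frac1{96}+\frac1{420}+\Big(\frac52\Big)^{0.9}\cdot\frac14\int_{15}^\infty t^{-2.7}\,dt<0.0105+0.0024+0.0034<\frac1{60}.\qedhere
$$
\end{proof}

\begin{lemma}\label{density}
Part $(3)$ of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
We count the primes $p\le X$ with $p\equiv1\pmod{12}$ of the form $A_qw-B_q$. By the prime number theorem for arithmetic progressions, a fixed $q$ accounts for a proportion at most $1/\varphi(A_q)+o(1)$ of the primes $p\equiv1\pmod{12}$. By the Brun--Titchmarsh inequality, the $q>q_0$ with $A_q\le\sqrt X$ account for a proportion $O(\sum_{q>q_0}1/\varphi(A_q))$, which tends to $0$ as $q_0\to\infty$. Since $A_qw-B_q\ge A_qw/2$, the $q$ with $A_q>\sqrt X$ give at most $\sum 2X/A_q\ll X^{2/3}$ values. The first assertion now follows from Lemmas~\ref{primes} and \ref{sum}.

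If $q\ge19$, then $A_qw-B_q\ge2879$. For $q=7$ and $q=11$ we get $119w-24$ and $539w-60$, and these are congruent to $1$ modulo $12$ only when $w\equiv11\pmod{12}$. The two smallest such values are $1285=5\cdot257$ and the prime $2713=119\cdot23-24$.
\end{proof}

\begin{remark}
By Dirichlet's theorem there are infinitely many primes $119w-24$ with $w\equiv23\pmod{84}$. By Lemma~\ref{pgl} and Proposition~\ref{BNS}, each of them gives a surface which carries a regular hypermap but no regular map.
\end{remark}

\begin{lemma}\label{upper}
We have $E(X)\ll X/\sqrt{\log\log X}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lattice} with $e=1$ and $s=3$ gives $n=2t-3$, so no $n\equiv3\pmod4$ is a gap. Put $Y=(\log X)^{1/10}$. We say that an integer $e\le Y$ is \emph{suitable} for $n$ if one of the following holds:
\begin{enumerate}
\item[(i)] $n$ is even, and $e$ is the largest power of $2$ dividing $n$;
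\item[(ii)] $n\equiv1\pmod4$, and $e\ge7$ is a prime divisor of $n$ with $e\equiv3\pmod4$.
\end{enumerate}
There are $O(X/Y)$ even $n\le X$ with no suitable $e$. By Proposition~\ref{sieve} and \eqref{mertens}, there are $O(X/\sqrt{\log\log X})$ such $n$ with $n\equiv1\pmod4$.

Now let $e$ be suitable for $n\le X$, and put
$$
F=2e-1,\qquad N=Fn/e+e^2.
$$
Then $N\le3X$. In case (i), $N$ is odd and we set $\eta=1$. In case (ii), $N\equiv1\cdot3+1\equiv0\pmod4$ and we set $\eta=2$. Since $\gcd(2e,3F)=1$, the odd integers $d$ with $\eta d\equiv-e\pmod{3F}$ form a reduced residue class modulo $6F$.

Suppose that $N$ has a divisor $d$ in this class. Then $N=DD'$, where $D=\eta d$, and both $D$ and $D'$ have parity opposite to that of $e$. From $N\equiv e^2$ and $D\equiv-e\pmod F$ we get $D'\equiv-e\pmod F$. Hence $D=Fs-e$ and $D'=Ft-e$ for odd positive integers $s$ and $t$, and $3\mid s$ by the choice of $d$. Expanding $N=DD'$ gives $n/e=Fst-e(s+t)$. So $n$ is not a gap, by Lemma~\ref{lattice}.

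For fixed $e$, the class is fixed and $N$ determines $n$. By Lemma~\ref{divisors}, the number of gaps $n\le X$ having a suitable $e$ is thus
$$
\ll\sum_{e\le Y}\frac{e^3X}{\sqrt{\log X}}\ll\frac X{(\log X)^{1/10}}.\qedhere
$$
\end{proof}

It remains to show that there are many gaps. We find them among the integers $n\equiv1\pmod{12}$ with no small prime factor congruent to $3$ modulo $4$.

\begin{lemma}\label{lower}
We have $E(X)\gg X/\sqrt{\log\log X}$.
\end{lemma}

\begin{proof}
Let $M$ be a large constant, to be fixed below, let $X\to\infty$, and put $Z=(\log X)^6$. Let $\mathcal P$ consist of the primes $r$ with $5\le r\le M$, together with the primes $r\equiv3\pmod4$ with $7\le r\le Z$. Let $S$ be the set of $n\le X$ such that $n\equiv1\pmod{12}$ and $n$ has no prime factor in $\mathcal P$. By Proposition~\ref{sieve} and \eqref{mertens},
$$
|S|=(1+o(1))\frac X{12}\prod_{r\in\mathcal P}\Big(1-\frac1r\Big)\gg_M\frac X{\sqrt{\log\log X}}.
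$$
For $A\le\sqrt X$, apply Proposition~\ref{sieve} with the modulus ${\rm lcm}(A,12)$ and the primes of $\mathcal P$ not dividing $A$. It shows that any residue class modulo $A$ contains at most
\begin{equation}\label{class}
(1+o(1))\frac{\gcd(A,12)}{\varphi(A)}\,|S|
\end{equation}
elements of $S$, uniformly in $A$.

For each $n\in S$ which is not a gap, choose a regular hypermap $\HH$ of Euler characteristic $-n$, and use the notation \eqref{reduced}. By \eqref{hurwitz}, $uvw\le84X/g$. We count these $n$ in three cases. All sums over $g$ are taken over $\mathcal G$ and are estimated by Lemma~\ref{sparse}.
\medskip

\noindent{\it Case 1.} Let $\HH$ be of the first kind. The prime $r$ of Lemma~\ref{first} divides $n\in S$, so $r>Z$ and $g>Z^2$. By \eqref{euler}, $n$ is determined by $g,k_0,l_0,m_0,u,v,w$. For a given $g$ there are at most $\tau(g)^3$ choices of $(k_0,l_0,m_0)$, and $O(X(\log X)^2/g)$ choices of $(u,v,w)$. So the number of $n$ in this case is
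$$
\ll X(\log X)^2\sum_{g>Z^2}\frac{\tau(g)^3}g\ll\frac{X(\log X)^2}{Z^{1/2}}=\frac X{\log X}=o(|S|).
$$

\noindent{\it Case 2.} Let $\HH$ be of the second kind with $g\le M$. Then $n$ is prime to $g$, since it has no prime factor up to $M$. It is also prime to $w$, and hence to $|G|$. By Lemma~\ref{coprime}, $n\equiv-B_q\pmod{A_q}$ for some $q\le M$. By \eqref{class} and Lemma~\ref{sum}, the number of $n$ in this case is at most $(1/60+o(1))|S|$.
\medskip

\noindent{\it Case 3.} Let $\HH$ be of the second kind with $g>M$. As $u=v=1$, equation \eqref{euler} reads $n=Aw-B$, where
$$
A=\frac g2-\frac g{2k_0}-\frac g{2l_0}\quad\mbox{and}\quad B=\frac g{2m_0}
$$
are integers. By \eqref{hurwitz}, $g/12\le A\le g$, so $\varphi(A)\gg g^{19/20}$. For a given $g$ there are at most $\tau(g)^3$ pairs $(A,B)$. By \eqref{class}, the number of $n$ arising from $M<g\le\sqrt X$ is
$$
\ll|S|\sum_{g>M}\frac{\tau(g)^3}{g^{19/20}}\ll\frac{|S|}{M^{1/5}}.
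$$
The implied constants here are absolute, so we can fix $M$ such that this number is at most $|S|/4$ for all large $X$. For $g>\sqrt X$ we only use $w\le84X/g$. The number of $n$ arising from these $g$ is
$$
\ll X\sum_{g>\sqrt X}\frac{\tau(g)^3}g\ll X^{7/8}=o(|S|).
$$

Altogether, at most $(1/60+1/4+o(1))|S|$ elements of $S$ fail to be gaps. Therefore $E(X)\ge|S|/2$ for all large $X$.
\end{proof}

\end{document}
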